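\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label={(\roman*)}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\dd{\mathrm{d}}
\newcommand\Dd{\mathcal{D}}
\newcommand\Nn{\mathcal{N}}
\newcommand\Aa{\mathcal{A}}
\newcommand\eps{\varepsilon}
\newcommand\tV{\widetilde V}

\title{Optimal taxation of L\'evy processes with upward jumps or optional bailouts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

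\begin{abstract}
A government taxes a company whenever its capital sets a new record, and bails
it out when the capital is negative. It aims to maximise expected discounted
tax less the cost of bailouts. The solution is known when the capital is a
spectrally negative L\'evy process and bailouts are compulsory. We remove each
of these two restrictions. First, a threshold tax rate with minimal bailouts is
optimal for every L\'evy process with finite mean whose upward jumps have a
non-increasing L\'evy density, whatever its downward jumps. In contrast with
the corresponding dividend problem, this is false for general L\'evy processes.
Second, for every spectrally negative L\'evy process with finite mean, we solve
the problem in which the company may be allowed to fail. The solution is given
by one scalar differential equation, and the largest deficit worth covering
tends to zero as the company's record capital grows.
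\end{abstract}

\paragraph{Key words and phrases.} Loss carryforward taxation, capital
injections, L\'evy process with two-sided jumps, threshold strategy,
bankruptcy, optimal control.

\section{Introduction}

An insurance company pays tax under a loss carryforward scheme, which means
that only gains taking its capital to a new record are taxed. When the capital
becomes negative, the government can inject money to keep the company alive.
The government chooses the bailouts, and a tax rate between given bounds
$\alpha$ and $\beta$, so as to maximise expected discounted revenue less cost.
Al~Ghanim, Loeffen and Watson \cite{ALW} solved this problem when the capital
is a spectrally negative L\'evy process and the company must always be rescued.
They showed that it is optimal to tax at rate $\alpha$ below a threshold, to
tax at rate $\beta$ above it, and to inject as little as possible. Two basic
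questions remain. Does the threshold rule survive when the company can make
sudden gains? And if the government may refuse a bailout, when should it do so?
This paper addresses both.

Optimal taxation without bailouts was studied by Albrecher and Hipp \cite{AH},
Albrecher, Renaud and Zhou \cite{ARZ}, Wang and Hu \cite{WH} and Wang and Zhang
\cite{WZ}. With compulsory minimal bailouts, Albrecher and Ivanovs \cite{AI}
obtained fluctuation identities and Wang, Wu and Chi \cite{WWC} found the best
threshold. All these works, like \cite{ALW}, exclude upward jumps. Albrecher,
Badescu and Landriault \cite{ABL} optimised the level at which taxation starts
in a dual model with exponential gains and no bailouts. We know of no solution
of the control problem with two-sided jumps, or with optional bailouts.

More is known about the related problem of paying dividends with capital
injections. When injections are compulsory, a barrier strategy is optimal for
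spectrally negative processes \cite{APP}. Noba \cite{Noba} extended this to
two-sided jumps, with no condition on the shape of the L\'evy measure; see also
\cite{MNPY,Noba26}. Optional injections were treated by L{\o}kka and Zervos
\cite{LZ} for Brownian motion and by Gajek and Kuci\'nski \cite{GK} for
spectrally negative processes. In those problems the state is one-dimensional.
Under taxation the record is part of the state, and we shall see that the
analogue of Noba's theorem fails.

We now formulate the two problems. Fix $0\le\alpha\le\beta<1$ with $\beta>0$, a
discount rate $q>0$ and a cost $\eta\ge1$ per unit of bailout. Let $X$ be a
L\'evy process with respect to a filtration $(\mathcal F_t)$ satisfying the
usual conditions. Write $\Pi$ for its L\'evy measure and $\sigma$ for its
Gaussian coefficient. Throughout, $X_0=0$, $X$ is not identically zero, and
$\EE|X_1|<\infty$. The initial capital $x$ and initial record $m$ lie in
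$\Dd=\{(x,m):m\ge0,\ x\le m\}$. All paths are c\`adl\`ag, and `increasing' and
`decreasing' are meant weakly. An increasing process has the value $0$ at time
$0-$, and may jump at time $0$. We write
$\|\omega\|_t=\sup_{s\le t}|\omega_s|$.

\begin{definition}\label{d:adm}
For a pair $\pi=(T,L)$ of adapted increasing processes, let
\[
N_t=\sup_{s\le t}(x+X_s+L_s-m)^+,\qquad U=x+X+L-T,\qquad M=m+N-T,
\]
with $U_{0-}=x$ and $M_{0-}=m$. We call $\pi$ \emph{admissible} if
(i)~$T-\alpha N$ and $\beta N-T$ are increasing, (ii)~$U\ge0$, and
(iii)~$\EE\int_{[0,\infty)}e^{-qt}\,\dd L_t<\infty$.
\end{definition}

Here $T$, $L$ and $N$ are the cumulative tax, bailouts and taxable gains. The
capital $U$ never exceeds its record $M$, and equals it whenever $N$ increases.
Condition (i) says that $\dd T=H\,\dd N$ with $H\in[\alpha,\beta]$. As in an
ordinary tax schedule, the rate applied to a gain may depend on its size. The
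class contains the right-continuous versions of the controls in \cite{ALW}. The
problem with \emph{compulsory bailouts} is to find and attain
\begin{equation}\label{e:control}
v^*(x,m)=\sup_\pi v^\pi(x,m),\qquad
v^\pi(x,m)=\EE\int_{[0,\infty)}e^{-qt}\,\dd(T_t-\eta L_t).
\end{equation}
With \emph{optional bailouts}, the government also chooses a stopping time
$\tau\le\infty$ at which the company is wound up. Then $T$ and $L$ have no
increments on $[\tau,\infty)$, and (i) and (ii) are required only on
$[0,\tau)$. We write $v^\circ(x,m)$ for the resulting supremum.

Our first contribution, Theorem~\ref{t:main}, solves \eqref{e:control} whenever
$\Pi$ has a non-increasing density on $(0,\infty)$. A threshold rule with
minimal bailouts is optimal, and the threshold has a simple description. The
hypothesis holds for all spectrally negative processes, for double-exponential
jump diffusions, and whenever $X_1$ is self-decomposable. It therefore covers
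the variance gamma, normal inverse Gaussian and tempered stable models. Scale
functions are not available here. Instead we reduce the problem to one for
random walks, and derive a linear equation for the marginal value of capital
whose sign can be read off. The idea of expressing such derivatives through
passage times of reflected processes is taken from \cite{Noba}.

Second, Proposition~\ref{p:example} shows that the hypothesis on the upward
jumps cannot be dropped. There is a compound Poisson process for which no
threshold rule is optimal.

Third, Theorem~\ref{t:optional} solves the problem with optional bailouts for
spectrally negative processes, with no condition on the shape of $\Pi$. The
company is rescued exactly when its deficit is below a ceiling which depends on
its record. We do not solve the problem which combines optional bailouts with
upward jumps.

Section~\ref{s:proc} introduces the controlled processes,
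Section~\ref{s:results} states the results, and Section~\ref{s:proofs} contains
the proofs.

\section{Tax processes with minimal bailouts}\label{s:proc}

\subsection{Preliminaries on spectrally negative L\'evy processes}\label{s:snlp}

This subsection is needed only for optional bailouts. Suppose that $X$ is
spectrally negative, that is, it has no upward jumps and its paths are not
decreasing. Let $\psi(s)=\log\EE e^{sX_1}$, let $\Phi>0$ solve $\psi(\Phi)=q$,
and put $\overline\Pi(y)=\Pi((-\infty,-y))$. The $q$-scale function $W$
vanishes on $(-\infty,0)$ and has Laplace transform $1/(\psi(s)-q)$ for
$s>\Phi$. We use the following facts from \cite[Chapter~8]{Kyp}.

On $(0,\infty)$, $W$ is positive and continuous, and $W'/W$ is decreasing and
at least $\Phi$, where $W'$ is the right derivative. If $X$ has unbounded
variation, then $W(0)=0$ and $W\in C^1(0,\infty)$. If $\zeta$ is the exit time
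of $x+X$ from $[0,m]$, then $\EE[e^{-q\zeta};x+X_\zeta=m]=W(x)/W(m)$, and the
$q$-resolvent of $x+X$ killed at $\zeta$ has density
\begin{equation}\label{e:resolvent}
W(x)W(m-y)/W(m)-W(x-y),\qquad 0<y<m.
\end{equation}

For $a>0$ let $Z_a(x)=1+\int_0^xW(x-y)(q+\overline\Pi(y+a))\,\dd y$. For
$c\ge-\sigma^2/2$, define $h_c(x)=\eta(x+c^+)^+$ when $x\le0$, and when $x>0$
define
\begin{equation}\label{e:h}
h_c(x)=\begin{cases}
\eta(\tfrac12\sigma^2+c)W(x), & c\le0,\\
\tfrac12\eta\sigma^2W(x)+\eta\int_0^cZ_a(x)\,\dd a, & c>0.
\end{cases}
\end{equation}
For each $x>0$, the map $c\mapsto h_c(x)$ is an increasing bijection onto
$[0,\infty)$. Functions of this form appear in \cite{GK,AGAS} as values of
dividend policies which cover deficits up to $c$.

\subsection{Threshold and natural tax processes}

Let $X$ be general again. Bailouts are \emph{minimal} if
\begin{equation}\label{e:minimal}
L_t=\sup_{s\le t}(T_s-x-X_s)^+.
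\end{equation}
If the record is $a$ and a taxable gain $e>0$ occurs, the new record can be any
point of
\[
I(a,e)=[a+(1-\beta)e,\ a+(1-\alpha)e].
\]
The \emph{threshold rule} at level $b\ge0$ selects the point $r_b(a,e)$ of this
interval which is closest to $b$. So the rate is $\alpha$ if the capital after
tax is below $b$, and $\beta$ if it is above. An intermediate rate is used for
at most one jump, which lands exactly at $b$. A definition valid for all paths
is
\begin{equation}\label{e:threshold}
T_t=\beta N_t-\sup_{s\le t}\chi(N_s),\qquad
\chi(n)=\bigl(\min\{(\beta-\alpha)n,\ b-m-(1-\beta)n\}\bigr)^+.
\end{equation}
Indeed, \eqref{e:threshold} gives $M=m+(1-\alpha)N$ while this is below $b$. At
the first time that it is not, $M_t=\max\{b,M_{t-}+(1-\beta)\Delta N_t\}$, and
afterwards the rate is $\beta$.

The \emph{natural rule} with a measurable rate
$\delta\colon[0,\infty)\to[\alpha,\beta]$ is $T=\Theta(N)$, where
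$n\mapsto m+n-\Theta(n)$ is the inverse of
$z\mapsto\int_m^z\dd u/(1-\delta(u))$. When $N$ is continuous, this means that
$\dd T=\delta(M)\,\dd N$.

\begin{proposition}\label{p:transform}
Each of these rules, together with \eqref{e:minimal}, determines a unique pair
$(T,L)$, and this pair is admissible. If $X$ has no upward jumps, then $N$ is
continuous. There is a constant $C$, depending only on $\beta$, such that
\begin{equation}\label{e:growth}
L_t+N_t\le C(x^-+\|X\|_t),
\end{equation}
and such that the threshold controls for two paths $X,X'$ and two levels $b,b'$
satisfy
\begin{equation}\label{e:lip}
\|T-T'\|_t+\|L-L'\|_t\le C(\|X-X'\|_t+|b-b'|).
\end{equation}
\end{proposition}

We write $v^b$ for the value of the threshold rule at $b$ with minimal
bailouts. The choice $b=0$ gives the constant rate $\beta$. The function
$w_\beta(m)=v^0(m,m)$ is bounded and Lipschitz, as we check in
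Section~\ref{s:transform}.

\section{Solution of the optimal control problems}\label{s:results}

\subsection{Main results}

\begin{theorem}\label{t:main}
Suppose that the restriction of $\Pi$ to $(0,\infty)$ has a non-increasing
density. Let $b^*$ be the largest maximiser of $w_\beta(m)-m$ over $m\ge0$.
Then $v^*=v^{b^*}$ on $\Dd$, so the threshold rule at $b^*$ with minimal
bailouts is optimal from every initial state. The level $b^*$ does not depend
on $\alpha$ and is increasing in $\eta$.
\end{theorem}

The threshold is thus found from a single process with a constant tax rate. In
the spectrally negative case, differentiating the formula for $w_\beta$ in
\cite{ALW} gives back the threshold found there.

We turn to optional bailouts, with $X$ spectrally negative. For $m>0$ and
$w\ge0$ put $\Lambda(m,w)=h_c'(m)$, where $c$ is determined by $h_c(m)=w$.

\begin{theorem}\label{t:optional}
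Suppose that $X$ is spectrally negative. The equation
\begin{equation}\label{e:ode}
w'(m)=\min_{\gamma\in[\alpha,\beta]}\frac{\Lambda(m,w(m))-\gamma}{1-\gamma},
\qquad m>0,
\end{equation}
has exactly one bounded non-negative solution $w$. Define $c(m)$ by
$h_{c(m)}(m)=w(m)$ and put $\kappa(m)=c(m)^+$. Let $\delta(m)=\alpha$ if $m>0$
and $\Lambda(m,w(m))\ge1$, and let $\delta(m)=\beta$ otherwise.
\begin{enumerate}
\item The limit $\kappa(0)=\kappa(0+)$ exists. We have
$v^\circ(x,m)=h_{c(m)}(x)$ for $m>0$, and $v^\circ(x,0)=\eta(x+\kappa(0))^+$.
\item It is optimal to follow the natural rule with rate $\delta$ and minimal
bailouts, and to wind up the company at
\[
\tau^\circ=\inf\{t\ge0:U_{t-}+\Delta X_t\le-\kappa(M_t)\}.
\]
\item We have $\kappa(m)\to0$ as $m\to\infty$. If $\sigma>0$, then
$\kappa(m)=0$ for all large $m$. If $\alpha=0$, then $\kappa$ is decreasing.
\end{enumerate}
\end{theorem}

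\begin{remark}
For a government concerned only with revenue, part (iii) reverses the notion of
`too big to fail'. A company which was once large has large losses to carry
forward. It will pay no tax for a long time, and so it is hardly worth saving.
The theorem does not assert that $\delta$ switches only once.
\end{remark}

\subsection{Example}

\begin{proposition}\label{p:example}
There exist a compound Poisson process with a bounded L\'evy density, and
parameters $q>0$, $0<\alpha<\beta=\frac12$ and $\eta\in(1,3)$, such that
$v^b(0,0)<v^*(0,0)$ for every $b\ge0$.
\end{proposition}

In the example, losses are close to $4$ and gains are rare and mostly close to
$6$. Once the record passes $6$, one such gain no longer restores taxation
after a bailout, and the marginal value of capital rises sharply. The effect is
passed down to the level $3$, from which one taxed gain leads to $6$. With a
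suitable $\eta$, capital is then worth less than $1$ to the government at level
$2.5$ but more than $1$ at level $3.5$.

For processes outside the scope of Theorem~\ref{t:main}, $v^*$ can still be
computed to any prescribed accuracy from a contraction; see \eqref{e:sample}.

\section{Proofs}\label{s:proofs}

\subsection{The tax-reflection transform}\label{s:transform}

We prove Proposition~\ref{p:transform}. The contraction argument is that of
\cite{ALW}, where it is traced to Le Gall and Yor. Put $\omega=x+X$ and
\[
\Nn(\omega)_t=\sup_{s\le t}(\omega_s-m)^+,\qquad
\Psi(\omega)_t=\sup_{s\le t}(-\omega_s)^+.
\]
Both maps are $1$-Lipschitz for $\|\cdot\|_t$. Let $\Theta$ be increasing and
$\beta$-Lipschitz with $\Theta(0)=0$, let $R$ be an increasing path, and
consider
\begin{equation}\label{e:system}
N=\Nn(\omega+L),\qquad L=\Psi(\omega+R-\Theta(N)).
\end{equation}
This is a fixed point equation for $L$ with contraction constant $\beta$. It
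has a unique solution on every time interval, and Picard iteration shows that
the solution is adapted when the data are. For two sets of data with the same
$\Theta$,
\begin{equation}\label{e:contr}
\|L-L'\|_t+\|N-N'\|_t\le C(\|\omega-\omega'\|_t+\|R-R'\|_t).
\end{equation}
Set $T=\Theta(N)-R$. If $\Delta L_t>0$, then $U_t=0$. If $\Delta N_t>0$, then
$U_t=M_t\ge(1-\beta)N_t>0$. So $L$ and $N$ never jump together, and
\begin{equation}\label{e:jump}
N_t=\max\{N_{t-},\ \omega_t+L_{t-}-m\}.
\end{equation}
In particular, $N$ is continuous if $X$ has no upward jumps. The bounds
$L_t\le x^-+\|X\|_t+\beta N_t$ and $N_t\le\|X\|_t+L_t$ give \eqref{e:growth},
and hence condition (iii) of Definition~\ref{d:adm}. Taking $R=0$ deals with
the natural rule.

The threshold rule is \eqref{e:system} with $\Theta(n)=\beta n$ and
$R_t=\sup_{s\le t}\chi(N_s)$. The function $\chi$ is $1$-Lipschitz. It equals
$(\beta-\alpha)n$ up to $n^*=(b-m)^+/(1-\alpha)$, and decreases afterwards.
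Hence $R$ and $(\beta-\alpha)N-R$ are increasing, which is condition (i).

For existence, let $N^\alpha$ solve \eqref{e:system} with $\Theta(n)=\alpha n$
and $R=0$, and let $t^*=\inf\{t:N^\alpha_t\ge n^*\}$. Now solve
\eqref{e:system} with $\Theta(n)=\beta n$ and
$R_t=\sup_{s\le t\wedge t^*}\chi(N^\alpha_s)$. The two solutions agree on
$[0,t^*)$ by uniqueness, and $N_{t^*}=N^\alpha_{t^*}\ge n^*$ by \eqref{e:jump}.
Therefore $R_t=\sup_{s\le t}\chi(N_s)$ for all $t$, as required.

It remains to prove \eqref{e:lip}, which implies uniqueness. Work on $[0,t]$
and put $d=\|X-X'\|_t+|b-b'|$. Let $t^*$ be the first time that either solution
reaches its level $n^*$. Before $t^*$ both have the constant rate $\alpha$. By
\eqref{e:contr} and \eqref{e:jump}, $|N-N'|\le Cd$ on $[0,t^*]$, and so
$|R-R'|\le Cd$ there. At $t^*$, each of $N$ and $N'$ is at least its level
$n^*$ minus $Cd$. Thus neither $R$ nor $R'$ later increases by more than $Cd$.
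So $\|R-R'\|_t\le Cd$, and \eqref{e:contr} gives \eqref{e:lip}. \qed

\medskip
For the constant rate $\beta$ and $x=m$, the system reads
\begin{equation}\label{e:const}
N_t=\sup_{s\le t}(X_s+L_s)^+,\qquad L=\Psi(m+X-\beta N).
\end{equation}
Here $m$ plays the part of $R$. By \eqref{e:growth} and \eqref{e:contr},
$w_\beta$ is bounded and has a Lipschitz constant which does not depend on $X$.
The fixed point map in \eqref{e:const} is increasing in $L$ and decreasing in
$m$. Hence $L$ is pathwise decreasing in $m$.

\subsection{Reduction to random walks}

Let $F$ be a measure on $\RR$ with mass $|F|=\rho<1$ and finite first moment.
For a bounded continuous function $V$ on $\Dd_+=\{0\le x\le m\}$, put
$g(a)=V(a,a)-a$, and extend $V$ to $\RR\times[0,\infty)$ by
\begin{equation}\label{e:ext}
\tV(y,m)=\begin{cases}
V(0,m)+\eta y,&y<0,\\
V(y,m),&0\le y\le m,\\
y+\max_{I(m,y-m)}g,&y>m.
\end{cases}
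\end{equation}
The map sending $V$ to $\int\tV(x+z,m)\,F(\dd z)$ is a contraction with
constant $\rho$ in the supremum norm. Let $V_F$ be its fixed point. Define
$V_F^b$ and $\tV_F^b$ in the same way, but with $g(r_b(m,y-m))$ in place of the
maximum in \eqref{e:ext}.

\begin{lemma}\label{l:bounds}
Let $\theta=\alpha(\eta-1)/(1-\alpha)$. The function $\tV_F$ is Lipschitz and,
almost everywhere,
\[
0\le\partial_y\tV_F\le\eta,\qquad -\beta\le\partial_m\tV_F\le\theta,\qquad
\partial_y\tV_F+\partial_m\tV_F\ge0.
\]
\end{lemma}
\begin{proof}
The bounds hold for the zero function and are preserved by uniform limits and
by integration against $F$. So it suffices to show that they pass from $V$ to
$\tV$. This is clear for $y<0$, since $\eta\ge\beta$.

For $y>m$, note that $-1\le g'\le\eta+\theta-1=(\eta-1)/(1-\alpha)$. If the
left and right endpoints of an interval move up by $s\ge0$ and $t\ge0$, the
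maximum of $g$ over it therefore changes by an amount in
$[-s,t(\eta-1)/(1-\alpha)]$. The endpoints of $I(m,y-m)$ are
$\beta m+(1-\beta)y$ and $\alpha m+(1-\alpha)y$. Increasing $y$, $m$, or both,
gives the three bounds.
\end{proof}

The contraction property also gives
\begin{equation}\label{e:contF}
\sup|\tV_F-\tV_{F'}|\le\frac1{1-|F'|}\sup_{(x,m)\in\Dd_+}
\Bigl|\int\tV_F(x+z,m)\,(F-F')(\dd z)\Bigr|.
\end{equation}
The integrands here are $\eta$-Lipschitz in $z$ and uniformly bounded at $z=0$.

Definition~\ref{d:adm} makes sense for any adapted process in place of $X$, and
we use it in that generality in the next two lemmas.

\begin{lemma}[Verification lemma]\label{l:verif}
Let $0=\zeta_0<\zeta_1<\cdots$ be finite stopping times tending to infinity.
Suppose that $X$ is constant on each $[\zeta_k,\zeta_{k+1})$, and that
\[
\EE\bigl[e^{-q(\zeta_{k+1}-\zeta_k)};\ \Delta X_{\zeta_{k+1}}\in\dd z\bigm|
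\mathcal F_{\zeta_k}\bigr]=F(\dd z).
\]
Then $v^*=\tV_F$ and $v^b=\tV_F^b$ on $\Dd$.
\end{lemma}
\begin{proof}
Write $V=V_F$ and take an admissible control. Let $\ell$, $t$ and $n$ be the
increments of $L$, $T$ and $N$ over $(\zeta_k,\zeta_{k+1})$. On this interval
$\dd T\le\dd N\le\dd L$, so $T-\eta L$ decreases. Its discounted increment is
therefore at most $e^{-q\zeta_{k+1}}(t-\eta\ell)$.

Let $\Delta$ denote jumps at $\zeta_{k+1}$, and put
$(u,a)=(U_{\zeta_k},M_{\zeta_k})$. By \eqref{e:ext} and Lemma~\ref{l:bounds},
\begin{align*}
\Delta T+V(U_{\zeta_{k+1}},M_{\zeta_{k+1}})
&\le\tV(u+\ell-t+\Delta X+\Delta L,\ a+n-t)\\
&\le\tV(u+\Delta X,a)+\eta(\ell-t+\Delta L)+\theta(n-t).
\end{align*}
Since $t\ge\alpha n$, we have $\theta(n-t)\le(\eta-1)t$. Hence
\[
(t+\Delta T)-\eta(\ell+\Delta L)+V(U_{\zeta_{k+1}},M_{\zeta_{k+1}})
\le\tV(u+\Delta X,a).
\]
It follows that
$e^{-q\zeta_k}V(U_{\zeta_k},M_{\zeta_k})+\int_{[0,\zeta_k]}e^{-qs}\,\dd(T_s-\eta L_s)$
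is a supermartingale in $k$. The same calculation at time $0$ bounds its
initial value by $\tV(x,m)$. Since $V$ is bounded, $v^\pi\le\tV$.

Equality holds throughout if bailouts are minimal and each new record is the
largest maximiser in \eqref{e:ext}. For the threshold rule, the calculation
holds with equality and with $V_F^b$ in place of $V$.
\end{proof}

Two processes which are uniformly close may set their records at different
times. The next lemma shows that a tax policy can nevertheless be transferred
from one to the other.

\begin{lemma}\label{l:transfer}
Let $X$ and $X'$ be adapted processes with $|X-X'|\le\eps$. Put
$k=(1+\alpha)/(1-\alpha)$ and $C_0=2+\eta k$. Then the optimal values in
\eqref{e:control} for $X$ and $X'$ differ by at most $C_0\eps$.
\end{lemma}
\begin{proof}
Let $(T,L)$ be admissible for $X$, and write $A=T-\alpha N$ and $R=\beta N-T$.
For $X'$ take $L'=L+k\eps$, so that $N\le N'\le N+(k+1)\eps$. Define
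\[
R'_t=\sup_{s\le t}\bigl((\beta-\alpha)N'_s-A_s\bigr)^+,\qquad T'=\beta N'-R'.
\]
Then $R'$ is increasing, and
\[
T'_t-\alpha N'_t=\min\Bigl\{(\beta-\alpha)N'_t,\
\inf_{s\le t}\bigl(A_s+(\beta-\alpha)(N'_t-N'_s)\bigr)\Bigr\}.
\]
This lies in $[0,A_t]$. It is increasing in $t$, because each existing term
increases and each term added after time $t$ is at least $A_t$. Thus condition
(i) holds.

Moreover $T'\le T+\alpha(k+1)\eps=T+(k-1)\eps$, which gives $U'\ge U\ge0$.
Finally $R'\le R+(\beta-\alpha)(k+1)\eps\le R+2\eps$, so $T'\ge T-2\eps$. The
loss of value is at most $C_0\eps$, and the lemma follows by symmetry.
\end{proof}

Now let $X$ be any L\'evy process as in the introduction. Put
$\zeta_{k+1}=\inf\{t>\zeta_k:|X_t-X_{\zeta_k}|>\eps\}$, and let
$X'=X_{\zeta_k}$ on $[\zeta_k,\zeta_{k+1})$. Lemmas~\ref{l:verif} and
\ref{l:transfer} give
\begin{equation}\label{e:sample}
|v^*-\tV_{F_\eps}|\le C_0\eps,\qquad
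F_\eps(\dd z)=\EE[e^{-q\zeta_1};X_{\zeta_1}\in\dd z].
\end{equation}
In particular, $v^*$ depends only on the law of $X$.

\subsection{The marginal value of capital}

In this subsection $F$ has a density $f$. Let $\xi_1,\xi_2,\dots$ be
independent with law $F/\rho$. Define two reflected walks, both started from
$0$, by
\[
D_{k+1}=(D_k-\xi_{k+1})^+,\qquad \widehat D_{k+1}=(\widehat D_k+\xi_{k+1})^+.
\]
For $a\ge0$ put
\[
\varphi(a)=\EE\rho^{\min\{k:D_k>a\}},\qquad
G_a(\dd z)=\sum_{k\ge0}\rho^k\,\PP\bigl(D_k\in\dd z,\ \max_{j\le k}D_j\le a\bigr),
\]
and define $\widehat G_a$ from $\widehat D$ in the same way. The measures $G_a$
and $\widehat G_a$ increase with $a$, while $\varphi(a)$ decreases to $0$. On
$(0,\infty)$ define
\begin{equation}\label{e:munu}
\mu_a(\dd e)=\int G_a(\dd z)f(z+e)\,\dd e,\qquad
\nu_a(\dd e)=\int\widehat G_a(\dd z)f(a-z+e)\,\dd e.
\end{equation}
Thus $\mu_a$ counts the gains at new records before the drawdown exceeds $a$,
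and $\nu_a$ is the discounted law of the overshoot of $\widehat D$ above $a$.
We have $1+|\mu_a|\le1/(1-\rho)$ and $|\nu_a|\le1$.

\begin{lemma}\label{l:identity}
The function $p(a)=\frac{\dd}{\dd a}(V_F^b(a,a)-a)$ exists and is bounded and
continuous. For $a\ge0$,
\begin{equation}\label{e:identity}
(1+|\mu_a|)\,p(a)=\eta\varphi(a)-1+
\int_{\{e:\,r_b(a,e)\ne b\}}p(r_b(a,e))\,
\bigl(\mu_a(\dd e)+\gamma(a,e)\varphi(a)\nu_a(\dd e)\bigr),
\end{equation}
where $\gamma(a,e)=\alpha$ if $r_b(a,e)<b$ and $\gamma(a,e)=\beta$ if
$r_b(a,e)>b$.
\end{lemma}
\begin{proof}
Suppose that $V$ is $C^1$ on $\Dd_+$ with bounded gradient. Write
$A=(\partial_x+\partial_m)V$, $\Gamma=\partial_mV$ and $p(a)=A(a,a)-1$. Put
$\hat p(a,e)=p(r_b(a,e))$ if $r_b(a,e)\ne b$, and $\hat p(a,e)=0$ otherwise.
For each $a$, the threshold extension of $V$ is $C^1$ near $(y,a)$ for all but
finitely many $y$. Its two corresponding derivatives are
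\[
(\widetilde A,\widetilde\Gamma)(y,a)=\begin{cases}
(\eta+\Gamma(0,a),\ \Gamma(0,a)),&y<0,\\
(A(y,a),\ \Gamma(y,a)),&0<y<a,\\
(1+\hat p(a,y-a),\ \gamma(a,y-a)\,\hat p(a,y-a)),&y>a.
\end{cases}
\]
Since $F$ has a density, dominated convergence shows that the image of $V$ is
$C^1$, with derivatives $\int(\widetilde A,\widetilde\Gamma)(x+z,a)\,F(\dd z)$.
This map of $(A,\Gamma)$ is a contraction with constant $\rho$ for the larger
of the two supremum norms. Hence the iterates from $V=0$ converge in $C^1$, and
the pair $(A,\Gamma)$ belonging to $V_F^b$ is a fixed point.

Fix $a$. Iterating the equation for $\Gamma(\cdot,a)$ from the point $0$ gives
\[
\Gamma(0,a)=\int\gamma(a,e)\,\hat p(a,e)\,\nu_a(\dd e).
\]
In the equation for $A(\cdot,a)$, write $1+\hat p=A(a,a)+(\hat p-p(a))$ and
iterate from the point $a$. The distance below $a$ then evolves as $D$, so
\[
1+p(a)=(\eta+\Gamma(0,a))\varphi(a)+\int(\hat p(a,e)-p(a))\,\mu_a(\dd e).
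\]
Combining the last two displays gives \eqref{e:identity}.
\end{proof}

The next result is the heart of Theorem~\ref{t:main}, and the only place where
monotonicity of the density matters.

\begin{proposition}\label{p:walk}
If $f$ is non-increasing on $(0,\infty)$, then $\tV_F=\tV_F^b$ for some $b\ge0$
which maximises $V_F^0(a,a)-a$.
\end{proposition}
\begin{proof}
Let $p^0$ be the function of Lemma~\ref{l:identity} for the threshold $0$.
Choose $a_0$ with $\eta\varphi(a_0)\le1$, and let $S=\sup_{a\ge a_0}p^0(a)$. If
$S>0$, then \eqref{e:identity} gives, for $a\ge a_0$,
\[
p^0(a)\le S\,\frac{|\mu_a|+\beta}{|\mu_a|+1}\le S\bigl(1-(1-\beta)(1-\rho)\bigr),
\]
which is impossible. So $b=\inf\{a\ge0:p^0\le0\text{ on }[a,\infty)\}$ is
finite.

Let $p$ be the function of Lemma~\ref{l:identity} for this $b$. On $\{m\ge b\}$
the equations for $V_F^b$ and $V_F^0$ coincide and involve no smaller $m$.
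Hence $V_F^b=V_F^0$ there, and $p=p^0\le0$ on $[b,\infty)$.

Suppose that $b>0$. We claim that $p\ge0$ on $[0,b]$. Put
$k(e)=-p(b+(1-\beta)e)\ge0$. By continuity $p(b)=0$, so \eqref{e:identity} at
$a=b$ reads
\begin{equation}\label{e:atb}
\Bigl(\eta-\beta\int k\,\dd\nu_b\Bigr)\varphi(b)=1+\int k\,\dd\mu_b.
\end{equation}
In particular, the bracket is positive. For $a<b$ put $s=(b-a)/(1-\beta)$ and
$s'=(b-a)/(1-\alpha)$. Then \eqref{e:identity} reads
\begin{align}
(1+|\mu_a|)\,p(a)={}&\Bigl(\eta-\beta\int_s^\infty k(e-s)\,\nu_a(\dd e)\Bigr)\varphi(a)
-1-\int_s^\infty k(e-s)\,\mu_a(\dd e)\notag\\
&+\int_0^{s'}p(a+(1-\alpha)e)\,\bigl(\mu_a+\alpha\varphi(a)\nu_a\bigr)(\dd e).
\label{e:belowb}
\end{align}
We have $G_a\le G_b$, $\widehat G_a\le\widehat G_b$ and $a+s\ge b$. Since $f$
is non-increasing,
\begin{align*}
\int_s^\infty k(e-s)\,\mu_a(\dd e)
&=\int G_a(\dd z)\int_0^\infty k(e)f(z+s+e)\,\dd e\le\int k\,\dd\mu_b,\\
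\int_s^\infty k(e-s)\,\nu_a(\dd e)
&=\int\widehat G_a(\dd z)\int_0^\infty k(e)f(a+s-z+e)\,\dd e\le\int k\,\dd\nu_b.
\end{align*}
Also $\varphi(a)\ge\varphi(b)$. By \eqref{e:atb}, the first line on the right
of \eqref{e:belowb} is therefore non-negative. If $p$ had a negative minimum
over $[0,b]$ at the point $a$, we would get
$(1+|\mu_a|)p(a)\ge(|\mu_a|+\alpha)p(a)$, which is false because $\alpha<1$.
This proves the claim.

Thus $g(a)=V_F^b(a,a)-a$ increases on $[0,b]$ and decreases on $[b,\infty)$.
Its maximum over any interval is attained at the point closest to $b$. So
$V_F^b$ solves the equation for $V_F$, and $\tV_F=\tV_F^b$. Finally,
$V_F^0\le V_F$ gives $V_F^0(a,a)-a\le g(a)\le g(b)=V_F^0(b,b)-b$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

\emph{Step 1: approximation.} Let $f_+$ be the non-increasing density of $\Pi$
on $(0,\infty)$. Define a finite measure $\Pi_n^0$ as follows. On $(0,\infty)$
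it has density $f_+(z\vee n^{-1})$. On $(-\infty,0)$ it is obtained by keeping
the jumps of $X$ below $-1/n$ and multiplying each by an independent uniform
variable on $[1,1+1/n]$.

Put $d_n=\EE X_1-\int z\,\Pi_n^0(\dd z)$, and choose $\vartheta_n\downarrow0$
with $\vartheta_nd_n\to0$. Add upward and downward exponential jumps of mean
size $\vartheta_n$, at the respective rates
$1+\sigma^2/(4\vartheta_n^2)+d_n^\pm/\vartheta_n$. Call the resulting measure
$\Pi_n$, and let $X^n$ be compound Poisson with this L\'evy measure. Then
$\Pi_n$ has a density, which is non-increasing on $(0,\infty)$, and
$\EE X_1^n=\EE X_1$.

The second moment of the added measure tends to $\sigma^2$, and its third
absolute moment tends to $0$. By dominated convergence,
\[
\int(e^{isz}-1-isz)\,\Pi_n(\dd z)\to-\tfrac12\sigma^2s^2+\int(e^{isz}-1-isz)\,\Pi(\dd z).
\]
So $X_1^n\to X_1$ in law. By Skorokhod's approximation theorem for L\'evy
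processes \cite[Theorem~15.17]{Kal}, the processes can then be coupled so that
$\|X^n-X\|_t\to0$ in probability for every $t$. Passing to a subsequence, we
assume that this holds almost surely.

The variables $\Xi_n=\sup_te^{-qt/2}|X_t^n|$ are uniformly integrable. To see
this, split $X^n_t-t\EE X_1$ into the compensated jumps of size at most $K$ and
those of size greater than $K$. The contribution of the first part is bounded
in $L^2$, uniformly in $n$, by Doob's inequality. That of the second has
$L^1$-norm at most a constant times $\sup_n\int_{|z|>K}|z|\,\Pi_n(\dd z)$,
which tends to $0$ as $K\to\infty$.

\emph{Step 2: threshold values.} A subscript $n$ will denote values for $X^n$.
We have $v^\pi=q\int_0^\infty e^{-qt}\,\EE[T_t-\eta L_t]\,\dd t$. So
\eqref{e:growth}, \eqref{e:lip} and uniform integrability give
$v_n^{b_n}\to v^b$ pointwise whenever $b_n\to b$. In particular
$w_{\beta,n}\to w_\beta$, and these functions are uniformly bounded and
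uniformly Lipschitz.

Apply Lemma~\ref{l:verif} and Proposition~\ref{p:walk} with
$F=\Pi_n/(q+|\Pi_n|)$. They give $v_n^*=v_n^{b_n}$, where $b_n$ maximises
$w_{\beta,n}(m)-m$. The $b_n$ are bounded. Along a subsequence they converge to
a maximiser $b$ of $w_\beta(m)-m$, and then $v_n^*\to v^b$.

\emph{Step 3: optimal values.} Let $\zeta$ and $\zeta^n$ be the first times
that $|X|$ and $|X^n|$ exceed $\eps$. For a given path of $X$, exclude those
$\eps$ which are taken by $t\mapsto\|X\|_t$ on an interval, or immediately
before or at a jump of $X$. This removes countably many values.

For any other $\eps$ there are two cases. If $X$ jumps at $\zeta$, then
$\|X\|_{\zeta-}<\eps<\|X\|_\zeta$, so $\zeta^n=\zeta$ for large $n$. Otherwise
$X$ is continuous at $\zeta$ and $\zeta^n\to\zeta$. In both cases
$(\zeta^n,X^n_{\zeta^n})\to(\zeta,X_\zeta)$. By Fubini's theorem, this holds
almost surely for almost every $\eps$.

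For such $\eps$, uniform integrability and \eqref{e:contF} show that
$\tV_{F_\eps^n}\to\tV_{F_\eps}$, where $F^n_\eps$ is the measure in
\eqref{e:sample} for $X^n$. Applying \eqref{e:sample} to $X^n$ and to $X$ gives
$\limsup_n|v_n^*-v^*|\le2C_0\eps$. Hence $v_n^*\to v^*$, and so $v^*=v^b$.

\emph{Step 4: the largest maximiser.} Let $\ell(m)$ be the expected discounted
bailouts in \eqref{e:const}. Raising $\eta$ to $\eta'>\eta$ subtracts
$(\eta'-\eta)\ell(m)$ from $w_\beta(m)$. Suppose that a maximiser $b'$ for
$\eta'$ satisfied $b'<b^*$. Comparing the two maximisations gives
$\ell(b')\le\ell(b^*)$. As $L$ is pathwise decreasing in $m$, the bailouts from
$b'$ and from $b^*$ then agree almost surely, and so do $N$ and $T$. Thus
$w_\beta(b')=w_\beta(b^*)$, which contradicts the maximality of $b^*$.

So every maximiser for $\eta'$ is at least $b^*$, and $b^*$ is increasing in
$\eta$. Steps 1--3 provide an optimal threshold $b(\eta')\ge b^*$ for each
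$\eta'>\eta$. As $\eta'\downarrow\eta$, these stay bounded and their limit
points are maximisers for $\eta$. Hence $b(\eta')\to b^*$. For a fixed
admissible $\pi$, pass to the limit in the inequality $v^{b(\eta')}\ge v^\pi$,
with both sides computed for $\eta'$. By \eqref{e:lip}, this gives
$v^{b^*}\ge v^\pi$. Finally, $w_\beta$ does not involve $\alpha$. \qed

\subsection{Proof of Proposition~\ref{p:example}}

Let $J$ and $J'$ be independent and uniform on $[6,6.01]$ and $[4,4.01]$. For
$0<\eps\le\frac14$, put
\[
F(\dd z)=\eps\,\PP(J\in\dd z)+\tfrac12\PP(-J'\in\dd z).
\]
First take $\alpha=\beta=\frac12$, so that $V_F=V_F^0$, and let $p$ be as in
Lemma~\ref{l:identity} with $b=0$. By Lemma~\ref{l:bounds}, $p$ is bounded
uniformly in $\eps$ and $\eta\in[1,3]$. All error terms below are uniform in
such $\eta$.

Write $u=\eta/4-1$ and $u'=\eta/8-1$. The measures $\mu_a$ and $\nu_a$ have
mass $O(\eps)$. Counting the downward steps needed for $D$ to exceed $a$, we
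find from \eqref{e:identity} that $p=u+O(\eps)$ on $(4.01,8)$ and
$p=u'+O(\eps)$ on $(8.02,12)$.

For $a<4$, the measures $G_a$ and $\widehat G_a$ are atoms at $0$, of masses
$1/(1-\eps)$ and $2$. So \eqref{e:identity} becomes
\begin{equation}\label{e:ex1}
p(a)=\tfrac\eta2-1+\eps+\eps\,\EE p(a+\tfrac J2)+\tfrac\eps2\,\EE p(\tfrac{a+J}2).
\end{equation}
For $4.01<a<8$, the measure $(1-\frac32\eps)G_a$ is a unit atom at $0$ plus
half the law of $J'$. So
\[
p(a)=u+\tfrac32\eps+\eps\,\EE p(a+\tfrac J2)+\tfrac\eps2\,\EE p(a+\tfrac{J-J'}2)
+\tfrac18\int p(a+\tfrac e2)\,\nu_a(\dd e).
\]
The last term equals $\frac\eps4\EE p(\frac{a+J}2)$ if $a<6$. It is $O(\eps^2)$
if $a>6.01$, because $\widehat D$ then needs two upward steps. Substituting the
estimates for $p$ gives
\[
p(a)=u+\tfrac32\eps+O(\eps^2)+\eps\times\begin{cases}
\frac74u,&a\in[4.2,4.8],\\
u'+\frac34u,&a\in[5.5,5.6],\\
u'+\frac12u,&a\in[6.5,6.6].
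\end{cases}
\]
Inserting this in \eqref{e:ex1}, we obtain
\[
p(3.5)-p(2.5)=\tfrac1{16}(4-\eta)\eps^2+O(\eps^3),\qquad
p(3.5)+p(2.5)=\eta-2+O(\eps).
\]
Fix a small $\eps$. Since $p$ is affine in $\eta$, we can choose $\eta\in(1,3)$
to make the sum vanish, and then $p(2.5)<0<p(3.5)$. So $g(a)=V_F(a,a)-a$
satisfies
\begin{equation}\label{e:valley}
g(a_0)<\min\{g(2.5),g(3.5)\}\quad\text{for some }a_0\in(2.5,3.5).
\end{equation}

Now add to $F$ a small multiple of the standard exponential law, and lower
$\alpha$ slightly. By \eqref{e:contF}, the first change moves $V_F$ by a
uniformly small amount. So does the second, by the contraction property,
because it changes \eqref{e:ext} by at most a constant times
$(\beta-\alpha)(y-m)^+$. Hence \eqref{e:valley} persists. Let $X$ be compound
Poisson with $\Pi=F$, and take $q=1-|F|$.

Suppose that $v^b(0,0)=v^*(0,0)$. We have $V_F^b\le V_F$, and $F$ has a
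positive density on $(0,\infty)$. The two fixed point equations at $(0,0)$
therefore force $g(r_b(0,e))=\max_{I(0,e)}g$ for almost every $e>0$, and by
continuity for all $e>0$. These intervals are all those of the form
$[l,\lambda l]$ with $l>0$, where $\lambda=(1-\alpha)/(1-\beta)>1$. It follows
that $g$ increases on $[0,b]$ and decreases on $[b,\infty)$. This contradicts
\eqref{e:valley}. \qed

\subsection{Proof of Theorem~\ref{t:optional}}

Let $X$ be spectrally negative, with generator $\Aa$. Put
$j(y)=qy-\EE X_1-\int_y^\infty\overline\Pi(z)\,\dd z$ for $y>0$.

\begin{lemma}\label{l:h}
Each $h_c$ is continuous on $\RR$ and $C^1$ on $(0,\infty)$. For $c>0$,
\begin{equation}\label{e:hprime}
h_c'=\eta\,(Z_c+j(c)W)\quad\text{on }(0,\infty).
\end{equation}
Moreover, the following hold on $(0,\infty)$.
\begin{enumerate}[label=(\alph*)]
\item If $c<c'$, then $D=h_{c'}-h_c$ is positive and increasing, and $D/W$ is
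decreasing. In particular, $0\le D'\le DW'/W$.
\item The function $(h_c'-\eta)/W$ is increasing.
\item We have $h_c'\ge\Phi\,(h_c-\eta c^+)$.
\item We have $(\Aa-q)h_c=0$ in the sense of distributions.
\end{enumerate}
\end{lemma}
\begin{proof}
By the L\'evy--Khintchine formula, the Laplace transform of $j$ is
$\frac12\sigma^2-(\psi(s)-q)/s^2$. Hence
$x+\int_0^xW(x-y)j(y)\,\dd y=\frac12\sigma^2W(x)$ for $x>0$. Since
$j'=q+\overline\Pi$, the definition \eqref{e:h} becomes, for $c>0$,
\[
h_c(x)=\eta(x+c)^++\eta\int_0^{x^+}W(x-y)j(y+c)\,\dd y,\qquad x\in\RR.
\]
This gives the regularity and \eqref{e:hprime}. For $c\le0$, the regularity
follows from that of $W$.

The two-sided Laplace transform of $h_c$, multiplied by $\psi(s)-q$, equals
$\eta e^{sc}(\frac12\sigma^2-\int_0^ce^{-sy}j(y)\,\dd y)$ for $c>0$, and is
constant for $c\le0$. It is thus the transform of a signed measure on
$[-c^+,0]$, which proves (d).

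Let $0<x<m$, and let $\zeta$ be as in Section~\ref{s:snlp}. The compensation
formula and \eqref{e:resolvent} give
\[
Z_a(x)-Z_a(m)W(x)/W(m)=\EE[e^{-q\zeta};\,-a<x+X_\zeta\le0]\ge0.
\]
So $Z_a/W$ is decreasing, while $Z_a$ is increasing. Integrating over $a$
proves (a).

For $c>0$, we have
\[
\frac{h_c'(x)-\eta}{\eta W(x)}=j(c)+\int_0^x\frac{W(x-y)}{W(x)}\,
(q+\overline\Pi(y+c))\,\dd y.
\]
This increases in $x$, because $W$ is log-concave. By (a), $h_c'\to h_0'$ as
$c\downarrow0$, so (b) holds for $c=0$. For $c<0$ we have $h_c=\lambda h_0$
with $\lambda\in[0,1)$, and (b) follows since $-1/W$ is increasing.

Finally, $h_c-\eta c^+$ is a positive mixture of translates of $W$, and
$e^{-\Phi x}W(x)$ is increasing. This proves (c).
\end{proof}

\emph{Step 1: the differential equation.} By (a), $\Lambda$ is non-negative and
continuous, and it is Lipschitz in $w$ with constant $W'(m)/W(m)$. Extend it by
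$0$ for $w<0$. Then \eqref{e:ode} has a solution $w_n$ on $(0,n]$ with
$w_n(n)=0$. At $w=0$ the right side of \eqref{e:ode} is $-\beta/(1-\beta)<0$.
Hence $w_n>0$ on $(0,n)$, and any non-negative solution on $(0,\infty)$ is
positive.

Let $w$ be either some $w_n$ or a bounded non-negative solution on
$(0,\infty)$, and write $\Lambda(m)=\Lambda(m,w(m))$. We claim that
$\Lambda(m)\le\eta$. If instead $\Lambda(m_0)>\eta$, then by (b) the function
$h=h_{c(m_0)}$ has $h'>\eta\ge1$ on $[m_0,\infty)$. There the right side of
\eqref{e:ode}, evaluated along $h$, is $1+(h'-1)/(1-\alpha)\ge h'$. By
comparison, $w\ge h$ beyond $m_0$. This contradicts $w(n)=0$ or boundedness,
and proves the claim. Consequently
\begin{equation}\label{e:wprime}
-\frac\beta{1-\beta}\le w'\le1+\frac{\eta-1}{1-\alpha}.
\end{equation}

If $c(m)>0$, the claim and \eqref{e:hprime} give $j(c(m))\le0$. As
$j(y)\to\infty$ when $y\to\infty$, we get $c(m)\le c_0$ for a constant
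$c_0\ge0$. By (c), $w\le\eta c_0+\eta/\Phi$. The Arzel\`a--Ascoli theorem,
applied to $(w_n)$, now gives a bounded non-negative solution on $(0,\infty)$.

Let $w$ be any such solution. We shall show that $w(m)=v^\circ(m,m)$, which
also proves uniqueness.

\emph{Step 2: the candidate.} Put $V(x,m)=h_{c(m)}(x)$ for $x\le m$ and $m>0$.
By (a), (b) and Step~1, $0\le\partial_xV\le\eta$ and $0\le V\le w$. For $m<m'$,
let $D=h_{c(m')}-h_{c(m)}$, so that
\[
D(m)=w(m')-w(m)-\int_m^{m'}h'_{c(m')}(y)\,\dd y.
\]
By (a), $|D(x)|\le|D(m)|$ for $x\le m$. So $V$ is Lipschitz, and it extends
continuously to $m=0$. The same is true of $\kappa=V(0,\cdot)/\eta$.

Part (a) also shows that $\partial_xV$ is continuous for $x>0$. It shows
further that, where $\partial_mV(x,m)$ exists and $x>0$, it equals
$w'(m)-\Lambda(m)$ times a factor in $[W(x)/W(m),1]$.

Let $\varrho$ be a smooth probability density with compact support in $(0,1)$,
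and put
\[
V^\eps(x,m)=\iint V(x+\eps s,\ m+\eps+\eps r)\,\varrho(s)\varrho(r)\,\dd s\,\dd r.
\]
This function is smooth and bounded on $\Dd$, its gradient is bounded uniformly
in $\eps$, and $\partial_xV^\eps\le\eta$. By (d), $(\Aa-q)V^\eps(\cdot,m)=0$ on
$[0,m]$. As $\eps\downarrow0$, we have $V^\eps\to V$ and, for $m>0$,
\begin{equation}\label{e:diag}
\partial_xV^\eps(m,m)\to\Lambda(m),\qquad
\partial_mV^\eps(m,m)\to w'(m)-\Lambda(m).
\end{equation}

\emph{Step 3: verification.} Take an admissible $(T,L,\tau)$ and put
$Y_t=U_{t-}+\Delta X_t$. A superscript $\mathrm c$ denotes the continuous part,
and we write $\dd T^{\mathrm c}=H\,\dd N^{\mathrm c}$ with
$H\in[\alpha,\beta]$. It\^o's formula gives
\begin{align}
V^\eps(x,m)={}&\EE\bigl[e^{-q\tau}V^\eps(Y_\tau,M_{\tau-});\,\tau<\infty\bigr]
-\EE\int_0^\tau e^{-qt}\,\partial_xV^\eps(U_t,M_t)\,\dd L^{\mathrm c}_t\notag\\
&+\EE\int_0^\tau e^{-qt}\bigl(H_t\,\partial_xV^\eps-(1-H_t)\,\partial_mV^\eps\bigr)(U_t,M_t)
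\,\dd N^{\mathrm c}_t\notag\\
&-\EE\sum_{0\le t<\tau}e^{-qt}\bigl(V^\eps(U_t,M_t)-V^\eps(Y_t,M_{t-})\bigr).
\label{e:ito}
\end{align}
Here $\Delta T\le\Delta N\le\Delta L$, so the integrals and the sum are
dominated by a constant times the integrable variable
$\int e^{-qt}\,\dd(L_t+N_t)$. This justifies removing the localisation in
\eqref{e:ito}, and also the limits that follow.

The first term in \eqref{e:ito} is non-negative, and $\partial_xV^\eps\le\eta$
in the second. The measure $\dd N^{\mathrm c}$ is carried by $\{U=M>0\}$. By
\eqref{e:diag} and \eqref{e:ode}, the integrand in the third term, without its
discount factor, converges to
\begin{equation}\label{e:hjb}
\Lambda(M)-(1-H)w'(M)\ge H,
\end{equation}
with equality when $H=\delta(M)$. For the jumps, we claim that
\begin{equation}\label{e:lump}
V(U_t,M_t)-V(Y_t,M_{t-})\le\eta\Delta L_t-\Delta T_t.
\end{equation}
If $\Delta N_t=0$, this follows from $\partial_xV\le\eta$. Otherwise $U_t=M_t$
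and $\Delta L_t=M_{t-}-Y_t+\Delta N_t$. We then add the bound
$w(M_{t-})-V(Y_t,M_{t-})\le\eta(M_{t-}-Y_t)$ to
\[
w(M_t)-w(M_{t-})\le\Delta M_t+(\eta-1)\Delta N_t=\eta\Delta N_t-\Delta T_t,
\]
which follows from \eqref{e:wprime} and $\Delta M_t\le(1-\alpha)\Delta N_t$.
Letting $\eps\downarrow0$ in \eqref{e:ito} now gives $V\ge v^\pi$.

It remains to check equality for the control in (ii). By
Proposition~\ref{p:transform}, $N$ is continuous, and equality holds in
\eqref{e:hjb}. Right-continuity and the continuity of $\kappa$ give
$Y_{\tau^\circ}\le-\kappa(M_{\tau^\circ})$ when $\tau^\circ<\infty$. So the
first term in \eqref{e:ito} tends to $0$.

Before $\tau^\circ$ we have $Y>-\kappa(M)$ and $\Delta L=Y^-$, so equality
holds in \eqref{e:lump}. The measure $\dd L^{\mathrm c}$ is carried by
$\{U=0\}$, and before $\tau^\circ$ we have $\kappa(M)>0$ on this set. If $X$
has unbounded variation, then $W(0)=0$, and \eqref{e:hprime} gives
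$\partial_xV^\eps(0,M)\to\eta$ there. If $X$ has bounded variation, its drift
is positive and $L^{\mathrm c}=0$. Hence this control has value $V$, which
proves (i) and (ii).

\emph{Step 4: the ceiling.} For each fixed $c>-\sigma^2/2$, \eqref{e:h} shows
that $h_c(m)\to\infty$ as $m\to\infty$. Since $h_{c(m)}(m)=w(m)$ is bounded,
$c(m)\to-\sigma^2/2$. This proves the first two assertions of (iii). If
$\alpha=0$, then taking $\gamma=0$ in \eqref{e:ode} gives $w'\le\Lambda$. By
Step~2, $V$ is then decreasing in $m$, and so is $\kappa$. \qed

\end{document}
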